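\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Regularity for the spinor flow]{Regularity for the spinor flow
from one linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give short proofs of the regularity theorems of He and Wang
for the spinor flow: the local estimates for derivatives of the curvature
and of the spinor, and the continuation of the flow as long as the second
covariant derivative of the spinor is bounded. We also bound the existence
time from below, with constants depending only on the dimension. The
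curvature and the second derivative of the spinor together solve a strongly
parabolic system, and the theorems follow by rescaling one linear estimate
for this system.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $M^n$, $n\ge2$, be a closed connected spin manifold. Ammann,
Weiss and Witt \cite{AWW} assigned to a Riemannian metric $g$ and a
$g$-spinor $\phi$ of unit length the energy
\[
\mathcal E(g,\phi)=\frac12\int_M|\n\phi|^2\,dv_g ,
\]
whose critical points for $n\ge3$ are the pairs with $\n\phi=0$. Its negative
gradient flow, the \emph{spinor flow}, is
\begin{equation}\label{flow}
\left\{
\begin{aligned}
\partial_tg_{jk}
&=\tfrac18\n_i\big(\la e_{ij}\phi,\n_k\phi\ra+\la e_{ik}\phi,\n_j\phi\ra\big)\\
&\qquad+\tfrac12\la\n_j\phi,\n_k\phi\ra-\tfrac14|\n\phi|^2g_{jk},\\
D_t\phi&=\Delta\phi+|\n\phi|^2\phi .
\end{aligned}
\right.
\end{equation}
Here $e_{ij}$ is Clifford multiplication by $e_i\wedge e_j$, and $D_t$ is the
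time derivative defined by the Bourguignon--Gauduchon connection \cite{BG}.
By \cite{AWW}, every smooth initial pair generates a unique smooth solution
on a maximal interval $[0,T)$ with $T>0$.

On surfaces, Schiemanowski \cite{Sch} showed that $T$ can be finite only if
$\n^2\phi$ is unbounded. He and Wang \cite{HW} proved this in every dimension,
as a consequence of local derivative estimates. They pull the flow back to a
modified Ricci flow, and close separate energy inequalities for the curvature
and the spinor by the weighted interpolation inequalities of \cite{KS}. To
bound the curvature they adapt the $L^p$ estimate of Kotschwar, Munteanu and
Wang \cite{KMW} and then run a Nash--Moser iteration. Collins and Phong
\cite{CP} carried this method over to spinor flows with flux, where they
obtain sup-norm estimates from integral ones by Sobolev embedding.

Our approach is to treat $U=(\n^2\phi,\lambda Rm)$, for a large constant
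$\lambda$, as a single unknown. Along \eqref{flow} itself, $U$ solves a strongly
parabolic system. At a scale where sufficiently many derivatives of $U$ are
bounded, the energy inequality for this system is linear, and a maximal point
argument shows that this scale cannot be small. This gives the main estimate.

\begin{thm}\label{thm:main}
Let $K,a,r>0$, and let $(g(t),\phi(t))$ be a smooth solution of \eqref{flow}
on $M\times[0,T]$ with $T\le a/K$. Suppose that $|Rm|\le K$ and
$|\n^2\phi|\le K$ on $B_{g(0)}(p,r/\sqrt K)\times[0,T]$. Then for every integer
$k\ge0$,
\[
|\n^kRm|+|\n^{k+2}\phi|\le\frac{C(n,a,k,r)\,K}{t^{k/2}}
\quad\text{on }B_{g(0)}\Big(p,\frac r{2\sqrt K}\Big)\times(0,T].
\]
\end{thm}

Squaring and averaging over the ball gives \cite[Theorem 1.1]{HW}. The first
application is the blow-up criterion \cite[Theorem 1.2]{HW}.

\begin{thm}\label{thm:extend}
A solution of \eqref{flow} on $M\times[0,T)$ with $T<\infty$ and
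$\sup_{M\times[0,T)}|\n^2\phi|<\infty$ extends smoothly beyond time $T$.
\end{thm}

The second application concerns the existence time.

\begin{thm}\label{thm:time}
There are $\delta,\Lambda>0$, depending only on $n$, with the following
property. If $|Rm|\le K$ and $|\n^2\phi|\le K$ on $M$ at time $0$, where $K>0$,
then the solution of \eqref{flow} exists on $[0,\delta/K]$ and satisfies
$|Rm|+|\n^2\phi|\le\Lambda K$ there.
\end{thm}

This contains \cite[Theorem 1.3]{HW}, where the constants also depend on
integral norms of higher derivatives of the initial data. All three theorems
hold for the pulled-back system of \cite{HW} as well; see
Remark \ref{rem:gauge}.

The proofs need no change of gauge, interpolation inequality, $L^p$ curvature
estimate or Nash--Moser iteration. Apart from standard formulas and Rauch
comparison, we quote only short-time existence and, once, Cheeger--Gromov
compactness. Several ideas are borrowed. Lemma \ref{lem:h}, and the favourable
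sign of the extra second order term in \eqref{eq:S}, are due to He and Wang;
we prove both here. Streets \cite{St1,St2} obtained pointwise smoothing
estimates for fourth order flows from local $L^2$ estimates by rescaling and
lifting, and \S\ref{sec:estimates} is a version of that technique. The blow-up
argument in \S\ref{sec:long} is a variant of those of \v Se\v sum \cite{Se} for
the Ricci flow and of Lotay and Wei \cite{LW} for the Laplacian flow.

We fix notation in \S\ref{sec:prelim} and derive the system for $U$ in
\S\ref{sec:system}. Theorems \ref{thm:main}, \ref{thm:extend} and
\ref{thm:time} are proved in \S\ref{sec:estimates}, \S\ref{sec:long} and
\S\ref{sec:time}. The appendix contains an elementary embedding lemma.

\section{Preliminaries on spin geometry}\label{sec:prelim}

\subsection{Spinors}
Indices refer to a local orthonormal frame, and repeated indices are summed.
We write $\la\cdot,\cdot\ra$ for the real part of the Hermitian product, and
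$*$ for any universal combination of tensor products, contractions, Clifford
multiplications and inner products. Clifford multiplication by $e_i$ is
skew-adjoint, and so is $e_{ij}=e_ie_j+\delta_{ij}=-e_{ji}$. The spin connection
is $\n_Y=Y+\frac14g(\n_Ye_i,e_j)e_ie_j$. Its curvature
$\R_{ik}=\n_i\n_k-\n_k\n_i$ is skew-adjoint, is linear in $Rm$, and satisfies
\begin{equation}\label{eq:ricci}
e_i\R_{ik}=\tfrac12R_{kl}e_l ;
\end{equation}
see \cite{Fr}. Put $h=\partial_tg$. The identity $\Delta|\phi|^2=0$ and
\eqref{flow} give
\begin{equation}\label{eq:basic}
|\n\phi|^2=-\la\Delta\phi,\phi\ra\le\sqrt n\,|\n^2\phi|,
\qquad |h|\le C(n)|\n^2\phi| .
\end{equation}

\subsection{The time derivative}
Frames moving by $\partial_te_i=-\frac12h_{ij}e_j$ stay orthonormal. Their lifts
to the spin structure identify the spinor bundles at different times, and
this is Bourguignon--Gauduchon parallel transport. For a tensor or a
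spinor-valued tensor $u$, we define $D_tu$ by differentiating its components
in such frames. Thus $\partial_t|u|^2=2\la u,D_tu\ra$. The variation formula for
the Levi-Civita connection gives, for a fixed vector $Y$,
\[
\partial_t\,g(\n_Ye_i,e_j)=\tfrac12(\n_ih_{jk}-\n_jh_{ik})Y_k .
\]
Consequently (cf.\ \cite[Lemma 4.12]{AWW})
\begin{align}
D_t\n_k\phi&=\n_kD_t\phi+\tfrac14\n_ih_{jk}\,e_{ij}\phi-\tfrac12h_{kl}\n_l\phi,
\label{eq:var}\\
D_t\n u&=\n D_tu+\n h*u+h*\n u .\label{eq:comm}
\end{align}

\subsection{Weights}
Give $\n^j\phi$ weight $j$ and $\n^jRm$ weight $j+2$, for $j\ge0$. The symbol
$P_w$ stands for any universal sum of $*$-products of these factors, each
product having total weight $w$. We write $Q_w$ for such a sum in which every
product has \emph{at least two} factors of positive weight, and we write
$\equiv$ for equality modulo $Q_w$. For example, $h=P_2$ and $D_t\phi=P_2$.

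We have $\n Q_w=Q_{w+1}$, so congruences can be differentiated. Also
$P_v*P_w=Q_{v+w}$ if $v,w\ge1$. By the Leibniz rule, the Ricci identity and
\eqref{eq:comm}, every $u=P_w$ with $w\ge1$ therefore satisfies
\begin{equation}\label{eq:rules}
\n(P_0*u)\equiv P_0*\n u,\qquad
\n_i\n_ju\equiv\n_j\n_iu,\qquad
D_t\n u\equiv\n D_tu .
\end{equation}
Finally, the rescaling $(g,\phi)\mapsto(c\,g(t/c),\phi(t/c))$ preserves
\eqref{flow} and multiplies $|P_w|$ by $c^{-w/2}$.

\section{Reduction to a strongly parabolic system}\label{sec:system}

\noindent Let $X$ be the vector field with components
$X_j=\la e_{ij}\phi,\n_i\phi\ra$. It has weight one.

\begin{lem}\label{lem:h}
$h_{jk}\equiv-\frac18R_{jk}+\frac18(\n_jX_k+\n_kX_j)$.
\end{lem}

\begin{proof}
By skew-adjointness and \eqref{eq:ricci},
\[
\la e_{ij}\phi,\R_{ik}\phi\ra=-\la e_j\phi,e_i\R_{ik}\phi\ra=-\tfrac12R_{jk}.
\]
Hence
\[
\n_i\la e_{ij}\phi,\n_k\phi\ra
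\equiv\la e_{ij}\phi,\n_k\n_i\phi+\R_{ik}\phi\ra
\equiv\n_kX_j-\tfrac12R_{jk}.
\]
Symmetrize in $j,k$ and substitute in \eqref{flow}.
\end{proof}

\begin{prop}\label{prop:system}
There are a constant $\lambda=\lambda(n)\ge1$ and endomorphisms $A^{il}=P_0$
such that $U=(\n^2\phi,\lambda Rm)$ satisfies, for every $k\ge0$,
\begin{equation}\label{eq:system}
D_t\n^kU=\n_i\big(A^{il}\n_l\n^kU\big)+Q_{k+4},
\qquad
\la A^{il}\xi_l,\xi_i\ra\ge\tfrac1{32}|\xi|^2 .
\end{equation}
Here $\xi_1,\dots,\xi_n$ are arbitrary elements of the bundle of $U$, and
$A^{il}$ acts on $\n^kU$ without affecting the $k$ derivative indices.
\end{prop}

\begin{proof}
The variation of $Rm$ is linear in $h$ and is a sum of terms linear in
$\n^2h$ and terms $h*Rm$. In the direction $-2Ric$ it is $\Delta Rm+Rm*Rm$
\cite[\S7]{Ha1}. In the direction $\mathcal L_Xg$ it is
$\mathcal L_XRm=X*\n Rm+\n X*Rm=Q_4$. In a direction $Q_2$ it is $Q_4$. So
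Lemma \ref{lem:h} gives
\begin{equation}\label{eq:Rm}
D_tRm\equiv\tfrac1{16}\Delta Rm .
\end{equation}

For the spinor, \eqref{eq:var} and Lemma \ref{lem:h} give
\[
D_t\n_k\phi\equiv\n_k\Delta\phi
+\tfrac1{32}(\n_i\n_jX_k+\n_i\n_kX_j)\,e_{ij}\phi+P_0*\n Rm .
\]
Since $e_{ij}$ is antisymmetric, $\n_i\n_jX_k\,e_{ij}\phi\equiv0$ by
\eqref{eq:rules}. Next,
$\n_i\n_kX_j\equiv\la e_{lj}\phi,\n_i\n_k\n_l\phi\ra$. Reordering the
derivatives in $\n^3\phi$ costs only terms $\phi*\n Rm$ and $Q_3$, so
\[
D_t\n_k\phi\equiv\Delta\n_k\phi
+\tfrac1{32}\la e_{lj}\phi,\n_i\n_l\n_k\phi\ra\,e_{ij}\phi+P_0*\n Rm .
\]
Differentiating once more and using \eqref{eq:rules}, we find for
$S=\n^2\phi$ that
\begin{equation}\label{eq:S}
D_tS\equiv\Delta S+\tfrac1{32}\la e_{lj}\phi,\n_i\n_lS\ra\,e_{ij}\phi
+b^{il}\n_i\n_lRm ,
\end{equation}
with linear maps $b^{il}=P_0$. As $|\phi|=1$, we have $|b^{il}|\le C(n)$.

Equations \eqref{eq:Rm} and \eqref{eq:S} say that
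$D_tU\equiv A^{il}\n_i\n_lU$, where
\[
A^{il}(\alpha,\beta)=\Big(\delta_{il}\alpha
+\tfrac1{32}\la e_{lj}\phi,\alpha\ra e_{ij}\phi+\lambda^{-1}b^{il}\beta,\ \
\tfrac1{16}\delta_{il}\beta\Big).
\]
For $\xi_i=(\alpha_i,\beta_i)$ we obtain
\[
\la A^{il}\xi_l,\xi_i\ra
=|\alpha|^2+\tfrac1{32}\sum_j\big|\la e_{ij}\phi,\alpha_i\ra\big|^2
+\lambda^{-1}\la b^{il}\beta_l,\alpha_i\ra+\tfrac1{16}|\beta|^2 ,
\]
which is at least $\frac1{32}|\xi|^2$ once $\lambda=\lambda(n)$ is large. The
equation for $\n^kU$ follows by differentiating $k$ times and using
\eqref{eq:rules}.
\end{proof}

\begin{rem}\label{rem:gauge}
The system in \cite[\S3]{HW} is the pull-back of \eqref{flow} by the flow of
$-\frac18X$. In our notation it satisfies
\[
h\equiv-\tfrac18Ric,\qquad
D_t\phi\equiv\Delta\phi+\tfrac1{32}\n_iX_j\,e_{ij}\phi .
\]
The proof above applies to it: the term
$\frac1{32}\n_i\n_kX_j\,e_{ij}\phi$ now comes from $\n_kD_t\phi$ instead of
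$\n h$. Besides Proposition \ref{prop:system}, the following sections use only
the facts in \S\ref{sec:prelim} and short-time existence, which hold for both
systems. So the three theorems hold for both.
\end{rem}

\section{Estimates of derivatives}\label{sec:estimates}

\noindent We begin with the energy inequality. It applies to solutions on any
spin manifold, complete or not. Spatial integrals are taken with respect to
$dv_{g(t)}$.

\begin{lem}\label{lem:energy}
Let $\eta\ge0$ be Lipschitz and compactly supported in space, and suppose
that $|\n^jU|\le1$ on its support for $0\le j\le k/2$. Then, with $C=C(n,k)$,
\[
\frac d{dt}\int\eta^2|\n^kU|^2+\frac1{32}\int\eta^2|\n^{k+1}U|^2
\le C\int\big(\eta^2+|\n\eta|^2+\eta|\partial_t\eta|\big)\sum_{j\le k}|\n^jU|^2 .
\]
\end{lem}

\begin{proof}
We claim that on the support of $\eta$
\begin{equation}\label{eq:linear}
|Q_{k+4}|\le C\sum_{j\le k+1}|\n^jU| .
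\end{equation}
In a product occurring in $Q_{k+4}$, choose a factor of largest weight $w$;
then $w\le k+3$. All other factors have weight at most $k/2+2$, so they are
bounded, by hypothesis and \eqref{eq:basic}. If $w\ge2$, the chosen factor is
bounded by $|\n^{w-2}U|$. If $w=1$, the product contains two factors $\n\phi$,
and $|\n\phi|^2\le\sqrt n|U|$. This proves the claim.

Now pair \eqref{eq:system} with $2\eta^2\n^kU$ and integrate by parts. Since
$\partial_tdv=\frac12(\operatorname{tr}h)\,dv$ and $|h|\le C$, we get
\begin{align*}
\frac d{dt}\int\eta^2|\n^kU|^2
\le{}&-\frac1{16}\int\eta^2|\n^{k+1}U|^2
+C\int\eta(\eta+|\n\eta|)\,|\n^kU|\,|\n^{k+1}U|\\
&+C\int\big(\eta^2+\eta|\partial_t\eta|\big)\sum_{j\le k}|\n^jU|^2 .
\end{align*}
Young's inequality, applied to the second integral on the right, finishes
the proof.
\end{proof}

To avoid assuming an injectivity radius bound, we work in a tangent space.
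Suppose that $|U|\le s^{-2}$ on $B_{g(t_0)}(x,s)\times[t_0-\tau,t_0]$, where
$\tau\le s^2$. By Rauch comparison, the exponential map of $g(t_0)$ at $x$ is a
local diffeomorphism on the Euclidean ball $\B_s\subset T_xM$, and the
pull-back of $g(t_0)$ lies between $C(n)^{-1}$ and $C(n)$ times the Euclidean
metric. By \eqref{eq:basic}, the same is true of the pull-back of each $g(t)$,
$t\in[t_0-\tau,t_0]$. Pulling back the spin structure and the spinor too, we
get a solution on $\B_s\times[t_0-\tau,t_0]$, called the \emph{lift at
$(x,t_0)$}. Integrals over $\B_s$ refer to this lift.

\begin{prop}[Linear estimate]\label{prop:linear}
Let $N\ge n$, and suppose that $|\n^jU|\le s^{-j-2}$ for $0\le j\le N$ on
$Z=B_{g(t_0)}(x,s)\times[t_0-s^2,t_0]$. Then for $0\le j\le N$,
\[
s^j|\n^jU|(x,t_0)
\le C\Big(s^{-n-2}\int_{t_0-s^2}^{t_0}\int_{\B_s}|U|^2\Big)^{1/2}
\le C_0\sup_Z|U| ,
\]
where $C$ and $C_0$ depend only on $n$ and $N$.
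\end{prop}

\begin{proof}
By scaling we may take $s=1$ and $t_0=0$. Fix a smooth function
$\zeta\colon\B_1\times[-1,0]\to[0,1]$ which vanishes at $t=-1$ and near
$\partial\B_1$, and equals $1$ on $\B_{1/2}\times\{0\}$. Put
\[
J_0=\int_{-1}^0\int_{\B_1}|U|^2,\qquad
J_k=\int_{-1}^0\int_{\B_1}\zeta^{2k}|\n^kU|^2\quad(k\ge1).
\]
For $k\le2N$, Lemma \ref{lem:energy} applies with $\eta=\zeta^{k+1}$, and
$\eta^2+|\n\eta|^2+\eta|\partial_t\eta|\le C\zeta^{2k}$. Integration in time
gives
\[
\int_{\B_{1/2}}|\n^kU|^2\Big|_{t=0}+\frac1{32}J_{k+1}\le C(J_0+\dots+J_k).
\]
By induction, the left side is at most $CJ_0$ for every $k\le2N$. As
$j+n\le2N$, Lemma \ref{lem:embed} applied to $\n^jU$ gives the first inequality.
The second holds because $\B_1$ has bounded volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $k=0$ is trivial. We have $|U|\le(1+\lambda)K$. After rescaling, and
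changing $a$ and $r$ by dimensional factors, we may assume that $|U|\le1$ on
$B\times[0,T]$, where $B=B_{g(0)}(p,r)$ and $T\le a$. By \eqref{eq:basic} there
is $\Gamma=\Gamma(n,a)\ge1$ with $g(0)\le\Gamma^2g(t)$ on $B\times[0,T]$.

Let $N=\max\{k,n\}$ and $L=C_0+1$, with $C_0$ from
Proposition \ref{prop:linear}. On $\overline B\times[0,T]$ define
\[
\rho(x,t)=\min\big\{\sqrt t,\ r-d_{g(0)}(p,x)\big\},\qquad
\mu=\max_{1\le j\le N}|\n^jU|^{1/j}.
\]
Let $H$ be the maximum of $\rho\mu$, attained at $(x_0,t_0)$. We claim that
\begin{equation}\label{eq:H}
H\le\max\big\{2\Gamma L,\ \sqrt a\,L\,(2L)^{N/2}\big\}.
\end{equation}
This proves the theorem, since $|\n^kU|\le(H/\rho)^k$ and
$\rho\ge\min\{1,r/(2\sqrt a)\}\sqrt t$ on $B_{g(0)}(p,r/2)\times[0,T]$.

Suppose that \eqref{eq:H} fails. Put $\rho_0=\rho(x_0,t_0)\le\sqrt a$ and
$s=L/\mu(x_0,t_0)=L\rho_0/H$. Then
\[
\Gamma s\le\rho_0/2,\qquad s^2(2L)^N\le1 .
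\]
The first inequality gives $B_{g(t_0)}(x_0,s)\subset B_{g(0)}(x_0,\rho_0/2)$ and
$t_0-s^2\ge\rho_0^2/4$. So the cylinder $Z=B_{g(t_0)}(x_0,s)\times[t_0-s^2,t_0]$
lies in $B\times[0,T]$, and $\rho\ge\rho_0/2$ on it. By maximality,
$\mu\le2L/s$ on $Z$. The second inequality then gives
\[
|\n^jU|\le(2L/s)^j\le s^{-j-2}\quad\text{on }Z,\qquad0\le j\le N .
\]
Proposition \ref{prop:linear} yields $s^j|\n^jU|(x_0,t_0)\le C_0$ for all
$j\le N$. But for the index $j\ge1$ realizing $\mu(x_0,t_0)$, the left side
equals $L^j>C_0$. This contradiction proves \eqref{eq:H}.
\end{proof}

\section{Long time existence}\label{sec:long}

\noindent In this section $(g(t),\phi(t))$ is as in Theorem \ref{thm:extend}. By
\eqref{eq:basic}, $|\partial_tg|$ is bounded. Hence the metrics $g(t)$ are
uniformly equivalent, and converge uniformly as $t\nearrow T$ to a continuous
Riemannian metric $g(T)$.

\subsection{Boundedness of the curvature}
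We use Cheeger--Gromov compactness in the following form, which combines
\cite[Theorem 2.3]{Ha2} with the injectivity radius estimate of
\cite[\S4]{CGT}. \emph{A sequence of complete pointed Riemannian
$n$-manifolds, with a uniform bound on $|\n^kRm|$ for each $k\ge0$ and a
uniform positive lower bound on the volume of the unit ball about the base
point, has a subsequence converging in the pointed $C^\infty$ sense to a
complete pointed manifold.}

\begin{lem}\label{lem:curv}
$\sup_{M\times[0,T)}|Rm|<\infty$.
\end{lem}

\begin{proof}
Otherwise there are $x_i\to x$ and $t_i\nearrow T$ with
\[
K_i:=|Rm|(x_i,t_i)=\max_{M\times[0,t_i]}|Rm|\to\infty .
\]
For large $i$ we have $|\n^2\phi|\le K_i$. Theorem \ref{thm:main}, applied on
$[t_i-K_i^{-1},t_i]$ about every point, shows that the metrics
$g_i=K_i\,g(t_i)$ satisfy $|\n^kRm|\le C(n,k)$ for every $k$.

Choose coordinates near $x$ in which $g(T)$ is Euclidean at $x$, and let
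$f_i(y)=x_i+K_i^{-1/2}y$. Since $g(t_i)\to g(T)$ uniformly and $g(T)$ is
continuous, $f_i^*g_i$ converges to the Euclidean metric uniformly on compact
subsets of $\mathbb R^n$. Hence $(M,g_i,x_i)$ converges to $\mathbb R^n$ in the
pointed Gromov--Hausdorff sense, and the volume of $B_{g_i}(x_i,1)$ tends to
that of the Euclidean unit ball.

By compactness, a subsequence also converges smoothly to a complete manifold
with $|Rm|=1$ at its base point. Pointed Gromov--Hausdorff limits are unique,
so this manifold is isometric to $\mathbb R^n$ as a metric space. The distance
function determines the Riemannian metric, so the manifold is flat, a
contradiction.
\end{proof}

\subsection{Convergence of metrics and spinors}
What remains is Hamilton's standard argument \cite[\S14]{Ha1}.

\begin{proof}[Proof of Theorem \ref{thm:extend}]
By Lemma \ref{lem:curv}, Theorem \ref{thm:main} and \eqref{eq:basic}, every $P_w$
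is bounded on $M\times[T/2,T)$. In particular, so are all $\n^kh$ and
$\n^kD_t\phi$.

Use the moving frames of \S\ref{sec:prelim} to identify the spinor bundles
with a fixed bundle $\Sigma$, so that $D_t\phi=\partial_t\phi$. Let $\bar\n$ be
the connection on $TM\oplus\Sigma$ at time $T/2$, and put $\Theta=\n-\bar\n$.
Then $\partial_t\Theta$ is a universal linear expression in $\n h$, so every
$\n^k\partial_t\Theta$ is bounded. For any field $u$, the derivative $\bar\n^ku$
is a polynomial in $\n^ju$, $j\le k$, and $\bar\n^j\Theta$, $j<k$. Taking
$u=\partial_t\Theta$ and integrating in time, we see by induction that every
$\bar\n^k\Theta$ is bounded. Taking $u=h$ and $u=\partial_t\phi$, we see that
$\partial_tg$ and $\partial_t\phi$ are bounded in every $C^k$ norm.

Therefore $g(t)$ and $\phi(t)$ converge smoothly as $t\nearrow T$. So do the
moving frames, which solve a linear ordinary differential equation with
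coefficients bounded in every $C^k$ norm. The limit is thus a smooth metric
with a smooth unit spinor. Start the flow again from this pair, by
\cite{AWW}. The equation determines all time derivatives at $t=T$, so the two
solutions join smoothly.
\end{proof}

\section{Lower bound for the existence time}\label{sec:time}

\noindent Put $m(t)=\max_M|U|(\cdot,t)$. Theorem \ref{thm:time} follows from the
next lemma, which combines the linear estimate with the case $k=0$ of the
energy inequality.

\begin{lem}\label{lem:double}
There are $\varepsilon>0$ and $C_1\ge1$, depending only on $n$, such that if
$\bar m=\max_{[0,\tau]}m$ satisfies $\tau\bar m\le\varepsilon$, then
$m(\tau)\le C_1m(0)+\frac12\bar m$.
\end{lem}

\begin{proof}
Rescale so that $\tau=1$. Let $R\ge1$ and $\varepsilon\le(2R)^{-2}$ be chosen
below; the constants $C$ will depend only on $n$. Fix $x\in M$. The lift at
$(x,1)$ is defined on $\B_{2R}\times[0,1]$. Take
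$\eta(y)=\max\{e^{-|y|}-e^{-R},0\}$. It is supported in $\overline{\B_R}$, where
$|\n\eta|\le C(\eta+e^{-R})$, and $\int\eta^2\le C$. Lemma \ref{lem:energy} with
$k=0$ gives
\[
\frac d{dt}\int\eta^2|U|^2\le C\int\eta^2|U|^2+Ce^{-2R}R^n\bar m^2 .
\]
Since $\eta\ge e^{-1/2}-e^{-1}$ on $\B_{1/2}$, Gronwall's inequality shows that
\[
\int_{\B_{1/2}}|U|^2\le Cm(0)^2+Ce^{-2R}R^n\bar m^2\qquad(0\le t\le1).
\]
Theorem \ref{thm:main} with $K=\varepsilon$ and $a=r=1$ gives
$|\n^jU|\le C\varepsilon$ on $M\times[\frac34,1]$ for $j\le n$. So for small
$\varepsilon$, Proposition \ref{prop:linear} applies with $N=n$, $s=\frac12$ and
$t_0=1$. It yields
\[
|U|(x,1)\le C_1m(0)+C_1e^{-R}R^{n/2}\,\bar m ,
\]
with $C_1=C_1(n)\ge1$. Choose $R$ with $C_1e^{-R}R^{n/2}\le\frac12$, and then
choose $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
We have $m(0)\le(1+\lambda)K$. Put $\Lambda_0=3C_1(1+\lambda)$ and
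$\delta=\varepsilon/\Lambda_0$. If $m$ first reached the value $\Lambda_0K$ at a
time $\tau\le\delta/K$, then Lemma \ref{lem:double} would give
$\Lambda_0K\le\frac13\Lambda_0K+\frac12\Lambda_0K$, which is false. So
$m<\Lambda_0K$ as long as the solution exists and $t\le\delta/K$. By
Theorem \ref{thm:extend} it exists on all of $[0,\delta/K]$, and we may take
$\Lambda=2\Lambda_0$.
\end{proof}

\section{Appendix: Embedding lemma}

\noindent This is the usual proof of $W^{n,1}\subset L^\infty$, carried out along
geodesics so that no bound on Christoffel symbols is needed.

\begin{lem}\label{lem:embed}
Let $g$ be a metric on $\B_1\subset\mathbb R^n$ for which the rays
$r\mapsto r\theta$, $|\theta|=1$, are unit speed geodesics, and suppose that
$dy\le C(n)\,dv_g$. Then every smooth section $u$ of a bundle with a metric
connection satisfies
\[
|u(0)|^2\le C(n)\sum_{j=0}^n\int_{\B_{1/2}}|\n^ju|^2\,dv_g .
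\]
\end{lem}

\begin{proof}
Fix a smooth function $\chi(r)$ with $\chi(0)=1$ which vanishes for
$r\ge\frac13$. Write $u$ in a parallel frame along the ray $r\mapsto r\theta$.
Integrating by parts $n$ times,
\[
u(0)=\frac{(-1)^n}{(n-1)!}\int_0^{1/2}r^{n-1}\frac{d^n}{dr^n}(\chi u)\,dr .
\]
The ray is a unit speed geodesic, so $|d^ju/dr^j|\le|\n^ju|$. Integration over
$\theta$ gives $|u(0)|\le C\sum_{j\le n}\int_{\B_{1/2}}|\n^ju|\,dy$, and the
Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
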